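\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algpseudocode,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\lin}{\mu^{\mathrm{lin}}}
\newcommand{\rem}{\mu^{\mathrm{rem}}}
\begin{document}

\title{A Near-Optimal Private Quantum Federated Autoencoder for IoT Anomaly Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum federated autoencoder was recently reported to match centralized training on an IoT testbed, without a formal guarantee of accuracy or privacy. We determine when such parity is possible. For angle-encoded data on $n$ qubits, we give a protocol in which each router sends one differentially private message. Its excess loss is bounded for every encoder family and for arbitrarily heterogeneous routers. For unrestricted encoders with a fixed number of trash qubits, we prove that no private protocol, with any number of rounds, improves its worst-case loss by more than a factor $O((\log n)^{1/4})$. At high accuracy the factor is constant. With $N$ records, $R$ routers and privacy level $\varepsilon$, the non-private centralized rate is reached once $N\varepsilon^2/R\ge(3/2+\sqrt2)^n\approx2.91^n$. This threshold is sharp up to a constant for large $N$, and the guarantee of generic private PCA needs $4^n$. All results are analytical.
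\end{abstract}

\section{Introduction}

Routers in an IoT network observe traffic that is useful for learning normal behavior but too sensitive to pool. Chaudhary, Rajasegarar and Pokhrel~\cite{source} train a quantum autoencoder (QAE) at each router and average the circuit parameters over five rounds. On their testbed, the resulting detector performs comparably to a centrally trained one.

That finding leaves two questions open. Parameter averaging need not approach the centralized optimum on other data (Section~\ref{sec:compare}), so parity needs a different argument. Withholding raw records also places no bound on what the shared parameters reveal. We keep the encoding and loss of~\cite{source}, impose differential privacy on all messages, and find the best achievable loss.

This paper makes three contributions.
\begin{itemize}
\item We give a one-round private protocol with an explicit excess-loss bound, valid for every ansatz and every division of data among routers (Theorem~\ref{thm:up}).
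\item We prove a lower bound for all interactive private protocols (Theorem~\ref{thm:low}). For a fixed trash register, the bounds differ by $O((\log\log D)^{1/4})$, where $D=2^n$ is the Hilbert space dimension.
\item We show that the cost of privacy has three regimes, and locate the sample size at which private federated training matches non-private centralized training (Table~\ref{tab:rates}, Corollary~\ref{cor:parity}).
\end{itemize}
We know of no earlier minimax analysis of private QAE training. The lower bound is the main technical step.

\section{Related work}

QAEs were introduced in~\cite{romero}. Their best trash fidelity is a sum of leading eigenvalues of the mean input state~\cite{ma,sweta}, so training is a form of PCA. Quantum federated learning has been extended with personalization~\cite{rahman} and with aggregation rules for periodic parameters~\cite{stable}. Private quantum training has used noisy gradients~\cite{rofougaran,ngo} and device noise~\cite{pokharel}. These works develop training methods, whereas we ask what any method can achieve. Replacing rounds by additive statistics is a familiar idea, used for example in ridge regression~\cite{ridge}.

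For arbitrary unit vectors in dimension $D$, private rank-$r$ PCA has additive error $\tilde O(r\sqrt D/(N\varepsilon))$, which is nearly optimal in the worst case~\cite{gauss}. Optimal federated rates are known for spiked Gaussian data~\cite{fedpca}. Angle-encoded data are product states with no spectral gap assumed, and their rate turns out to differ from both.

Our protocol combines two tools from private query release. One is Gaussian noise weighted by Fourier level~\cite{fourier}, an instance of the factorization mechanism~\cite{enu}. The other is projecting part of the noisy answer onto a convex body, due to Nikolov, Talwar and Zhang~\cite{ntz}; see also~\cite{bbns}. The general optimality theorems in this line concern releasing all query answers. They either require large samples or lose logarithmic factors, which here are powers of $n$. They give no lower bound for the easier task of choosing one good encoder.

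Our lower bound uses the fingerprinting, or score attack, method~\cite{buv,score,lyu}, with information added across clients as in~\cite{barnes,ccv}. What is new is a hard family of product-state distributions that matches the upper bound at every accuracy, and its conversion into a bound on QAE loss.

\section{Proposed Private Quantum Federated Autoencoder}

A record is a vector $x$ of $n$ angles, encoded as $|\psi_x\rangle=\bigotimes_qR_y(x_q)|0\rangle$. There are $k$ trash qubits, $1\le k<n$, and the latent dimension is $r=2^{n-k}$. An encoder $U$ defines the rank-$r$ projector $\Pi_U=U^\dagger(I\otimes|0\rangle\langle0|^{\otimes k})U$. Its loss on a distribution $P$ is the probability of a nonzero trash outcome,
\[
L(U)=1-\E_{x\sim P}\langle\psi_x|\Pi_U|\psi_x\rangle .
\]

Index $\mathbb R^{3^n}$ by strings $p\in\{I,Z,X\}^n$, with unit vectors $\mathbf e_p$ and Pauli operators $\sigma_p$. The \emph{level} $|p|$ counts the letters other than $I$. Put
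\[
\varphi(x)=\bigotimes_{q=1}^n(1,\cos x_q,\sin x_q).
\]
Then $|\psi_x\rangle\langle\psi_x|=D^{-1}\sum_p\varphi_p(x)\sigma_p$, which is the usual Fourier description of angle encoding~\cite{schuld}. Hence
\begin{equation}\label{eq:linear}
L(U)=1-\langle u(U),\mu\rangle,\qquad \mu=\E_P\varphi(x),
\end{equation}
where $u_p(U)=\Tr(\Pi_U\sigma_p)/D$. Level $j$ has $\binom nj2^j$ coordinates, and $\cos^2+\sin^2=1$ gives
\begin{equation}\label{eq:level}
\sum_{|p|=j}\varphi_p(x)^2=\binom nj\quad\text{for every }x.
\end{equation}

By~\eqref{eq:linear}, one estimate of $\mu$ serves all encoders. Algorithm~\ref{alg} builds it using a cutoff $z\in(0,\infty]$. Define
\[
\gamma_j=\min\{2^{j/2},z\},\qquad \Gamma_n(z)=\sum_{j=0}^n\binom nj\gamma_j .
\]
Call $p$ \emph{high} if $2^{|p|/2}>z$, and \emph{low} otherwise. Let $\ell=\lceil4\sqrt n\rceil$. Let $\mathcal K$ be the convex hull of the $\ell^n$ vectors
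\[
\bigl(\varphi_p(x)/\cos^{|p|}(\pi/\ell)\bigr)_{p\text{ high}},\qquad x\in\tfrac{2\pi}{\ell}\{0,\dots,\ell-1\}^n .
\]

\begin{algorithm}[t]
\caption{One-Round Private Federated QAE Training}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} privacy level $\varepsilon$, cutoff $z$, encoder family $\mathcal U$
\For{each router $i=1,\dots,R$}
\State Sum $\varphi(x)$ over the local records
\State Add independent $\mathcal N\bigl(0,4\Gamma_n(z)/(\varepsilon^2\gamma_{|p|})\bigr)$ noise to each coordinate $p$, and send the result $Y_i$
\EndFor
\State Coordinator forms $Y=N^{-1}\sum_iY_i$
\State Keep the low part of $Y$ and take the Euclidean projection of its high part onto $\mathcal K$, giving $\hat\mu$
\State \Return $\hat U\in\mathcal U$ maximizing $\langle u(U),\hat\mu\rangle$
\end{algorithmic}
\end{algorithm}

Messages are only added, so hierarchical and flat aggregation give the same result. Routers run no quantum circuits. With $z=\infty$ and no noise, the coordinator holds the centralized training objective exactly. If $\mathcal U$ contains all encoders, the last step takes the top $r$ eigenvectors of $\sum_p\hat\mu_p\sigma_p$.

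\section{Analytical Setup}

\subsection{Training Configuration}

Router $i$ holds $N_i$ records drawn from its own distribution $P_i$, and all $N=\sum_iN_i$ records are independent. The loss $L$ refers to $P=\sum_i(N_i/N)P_i$. The sizes $N_i$, and any scaling or PCA applied before encoding, are public and fixed in advance.

A protocol exchanges classical messages for any finite number of rounds. Each message depends on the sender's records, its own random bits, and earlier messages. The transcript $T$ contains all messages, any public randomness and the output.

We call a protocol \emph{$\varepsilon$-private} if $T$ satisfies $\varepsilon^2/2$-zero-concentrated differential privacy. That is, replacing one record changes the law of $T$ by R\'enyi divergence at most $\lambda\varepsilon^2/2$, for every order $\lambda>1$. We use three facts from~\cite{zcdp}:
\begin{itemize}
\item Adding standard Gaussian noise to a statistic of Euclidean sensitivity $\varepsilon$ is $\varepsilon$-private.
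\item Pure $\varepsilon$-differential privacy implies $\varepsilon$-privacy.
\item An $\varepsilon$-private protocol is $(\varepsilon^2/2+\varepsilon\sqrt{2\ln(1/\delta)},\delta)$-differentially private for every $\delta\in(0,1)$.
\end{itemize}
The coordinator is not trusted. The case $R=1$ is the trusted-curator model, and $R=N$ is the local model.

Set $\Lambda=N\varepsilon/\sqrt R$ and
\begin{equation}\label{eq:F}
F_n(\alpha)=\frac{\Gamma_n(\sqrt n/\alpha)}{\alpha}
=\sum_{j=0}^n\binom nj\min\Bigl\{\frac{2^{j/2}}{\alpha},\frac{\sqrt n}{\alpha^2}\Bigr\}.
\end{equation}
This function decreases continuously and strictly from $\infty$ to $0$. Let $\Psi_n(\Lambda)$ be the solution $\alpha$ of $F_n(\alpha)=\Lambda$.

\subsection{Thresholding for Anomaly Detection}

Flag a record when its trash fidelity $\langle\psi_x|\Pi_{\hat U}|\psi_x\rangle$ is below $\vartheta\in(0,1)$. By Markov's inequality, the false-alarm probability is at most $L(\hat U)/(1-\vartheta)$. Likewise, an attack whose mean state is at most $C\cdot I/D$ is missed with probability at most $C2^{-k}/\vartheta$. Loss bounds therefore give false-alarm bounds directly.

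\section{Evaluation: Results and Discussion}

\subsection{Guarantees}

\begin{theorem}\label{thm:up}
Algorithm~\ref{alg} is $\varepsilon$-private for every $z$. With $z=\sqrt n/\Psi_n(\Lambda)$, for all $N_i$, $P_i$ and $\mathcal U$,
\[
\E L(\hat U)-\inf_{\mathcal U}L\le\sqrt{2r/N}+2^{(1-k)/2}K_n\Psi_n(\Lambda),
\]
where $K_n=(4+3\sqrt{2\ln\ell})^{1/2}=O((\log n)^{1/4})$. With $z=\infty$, the bound holds with $2(1+\sqrt2)^n/\Lambda$ in place of $K_n\Psi_n(\Lambda)$. Any optimization error in the last step adds to the bound.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $0<\varepsilon\le1$ and $N_i=N/R$. For every $\varepsilon$-private protocol there is a distribution, common to all routers, for which
\[
\E L(\hat U)-\min_UL(U)\ge c\min\bigl\{1,\sqrt{r/N}+\Psi_{n-k+1}(\Lambda)\bigr\}.
\]
The minimum on the left is over all encoders, and $c=1/20000$. Without the $\Psi$ term, the bound also holds for non-private centralized training.
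\end{theorem}

Table~\ref{tab:rates} evaluates $F_n$. Its first row holds because $\gamma_j=z$ for all $j\ge n/2$. For the other rows, note that $\binom nj2^{j/2}/(1+\sqrt2)^n$ is the binomial law with parameter $2-\sqrt2$. In the second row, the largest term of~\eqref{eq:F} is therefore at $j=tn+O(1)$. In the third, the median of this law is at most $\lceil(2-\sqrt2)n\rceil$~\cite{kaas}, so
\begin{equation}\label{eq:third}
\tfrac12(1+\sqrt2)^n\le\alpha F_n(\alpha)\le(1+\sqrt2)^n .
\end{equation}

\begin{table}[t]
\centering
\caption{Size of $\Lambda=N\varepsilon/\sqrt R$ at which $\Psi_n(\Lambda)=\alpha$. Here $\sqrt n/\alpha=2^{tn/2}$, and $H_2$ is the binary entropy.}
\label{tab:rates}
\begin{tabular}{lll}
\toprule
\textbf{Accuracy}&\textbf{Range}&$F_n(\alpha)$\\
\midrule
Low&$t\le1/2$&$\Theta(2^n\sqrt n/\alpha^2)$\\
Intermediate&$1/2<t<2-\sqrt2$&$2^{nH_2(t)+O(\log n)}/\alpha^2$\\
High&$tn\ge\lceil(2-\sqrt2)n\rceil$&$\Theta((1+\sqrt2)^n/\alpha)$\\
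\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:rate}
Fix $k$, in the setting of Theorem~\ref{thm:low}. The minimax excess loss is
\[
\min\bigl\{1,\sqrt{2^n/N}+\Psi_n(\Lambda)\bigr\}
\]
up to a factor $O((\log n)^{1/4})$. If $\alpha=\Psi_n(\Lambda)$ lies in the high-accuracy range, the factor is $O(1)$.
\end{corollary}
\begin{proof}
Pascal's rule gives $\Gamma_{n+1}(z)\le(1+\sqrt2)\Gamma_n(z)$, and $\Gamma_n(\sqrt2z)\le\sqrt2\,\Gamma_n(z)$. So $F_{n+1}(\alpha)\le4F_n(\alpha)\le F_n(\alpha/4)$, and $\Psi_{n-k+1}\ge4^{1-k}\Psi_n$. Apply both theorems. At high accuracy, use $z=\infty$ and~\eqref{eq:third}.
\end{proof}

\begin{corollary}[Parity with centralized training]\label{cor:parity}
\leavevmode
\begin{enumerate}
\item For every $N$, Algorithm~\ref{alg} achieves excess loss at most $\sqrt{2r/N}\,\bigl(1+K_n(nR)^{1/4}/\sqrt\varepsilon\bigr)$.
\item If $N\varepsilon^2/R\ge(3/2+\sqrt2)^n$, it achieves $3\sqrt{2r/N}$.
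\item In the setting of Theorem~\ref{thm:low}, fix $k$ and let $n\to\infty$ with $N\ge3.1^n$. Any private protocol with worst-case excess loss $O(\sqrt{r/N})$ needs $N\varepsilon^2/R=\Omega((3/2+\sqrt2)^n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from $F_n(\alpha)\le D\sqrt n/\alpha^2$. The second is the case $z=\infty$, since $(1+\sqrt2)^2/2=3/2+\sqrt2$. For the third, $\alpha_0=\sqrt{D/N}$ tends to zero and lies in the high-accuracy range. Corollary~\ref{cor:rate} forces $\Psi_n(\Lambda)\le C\alpha_0$ for a constant $C\ge1$. Thus $\Lambda\ge F_n(C\alpha_0)\ge F_n(\alpha_0)/C^2$, and~\eqref{eq:third} finishes the proof.
\end{proof}

\subsection{Comparison with Earlier Methods}\label{sec:compare}

Parameter averaging has no such guarantee, even without noise. Take a single trainable rotation $R_y(\theta)$ on one trash qubit, and two routers of equal size. The first sees the angle $0$. The second sees $\pi/2$ and $-\pi/2$ with probabilities $0.55$ and $0.45$. Local training to convergence returns $0$ and $-\pi/2$ in every round, with average $-\pi/4$. The pooled loss is $\frac12-\frac14(\cos\theta-0.1\sin\theta)$. The average therefore has excess loss $\frac14(\sqrt{1.01}-1.1/\sqrt2)>0.05$, however much data is available.

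For fixed $k$, running the mechanism of~\cite{gauss} at each router gives a privacy term of order $(2\sqrt2)^n/\Lambda$, and parity at $N\varepsilon^2/R\approx4^n$. Theorem~\ref{thm:up} lowers these bases to $1+\sqrt2$ and $3/2+\sqrt2$.

The extreme cutoffs $z\to0$ and $z=\infty$ are the plain projection and factorization mechanisms. Their bounds require $\Lambda$ of about $2^n/\alpha^2$ and $(1+\sqrt2)^n/\alpha$, which coincide at $\alpha=(2/(1+\sqrt2))^n$. There Table~\ref{tab:rates} requires only $2^{0.995n}/\alpha^2$ for large $n$. This gain is exponential, though its exponent is small.

Shallow circuits cost less. If every $\Pi_U$ with $U\in\mathcal U$ acts trivially outside a fixed set of $n_0$ qubits, Theorem~\ref{thm:up} applies with $n_0$ in place of $n$. For a brickwork circuit of depth $d$ on a line with adjacent trash qubits, $n_0\le k+2d$. Both the bound and the message length $3^{n_0}$ are then independent of $n$.

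\subsection{Proof of Theorem~\ref{thm:up}}

Write $\Gamma=\Gamma_n(z)$. Divide each coordinate by its noise standard deviation. By~\eqref{eq:level}, replacing a record moves the scaled sum by squared distance at most
\[
\sum_j4\binom nj\frac{\varepsilon^2\gamma_j}{4\Gamma}=\varepsilon^2 .
\]
Only one router's message changes, so the protocol is $\varepsilon$-private.

Let $\bar\mu$ be the average of $\varphi$ over all records. Then $Y=\bar\mu+\Xi$, where the $\Xi_p$ are independent centered Gaussians of variance $4\Gamma/(\Lambda^2\gamma_{|p|})$. On the low coordinates,
\[
\E\|\Xi_{\rm lo}\|^2=\frac{4\Gamma}{\Lambda^2}\sum_{j:\,2^{j/2}\le z}\binom nj2^{j/2}\le\frac{4\Gamma^2}{\Lambda^2}.
\]

The unit circle lies in the regular $\ell$-gon of circumradius $1/\cos(\pi/\ell)$. Since $\varphi$ is affine in each pair $(\cos x_q,\sin x_q)$, it follows that $\bar\mu_{\rm hi}\in\mathcal K$. The optimality condition for projection then gives
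\[
\|\hat\mu_{\rm hi}-\bar\mu_{\rm hi}\|^2\le\langle\Xi_{\rm hi},\hat\mu_{\rm hi}-\bar\mu_{\rm hi}\rangle .
\]
We have $\cos^n(\pi/\ell)\ge1-\pi^2/32>2/3$, and the sum of $\binom nj$ over high levels is at most $\Gamma/z$. By~\eqref{eq:level}, each vertex of $\mathcal K$ has norm at most $\frac32\sqrt{\Gamma/z}$. Each high coordinate of $\Xi$ has standard deviation $2\sqrt{\Gamma/z}/\Lambda$. The expected maximum of $M$ centered Gaussians of variance at most one is at most $\sqrt{2\ln M}$. Taking $M=\ell^n$,
\[
\E\|\hat\mu-\bar\mu\|^2\le\frac{4\Gamma^2}{\Lambda^2}+\frac{3\Gamma}{z\Lambda}\sqrt{2n\ln\ell}.
\]
For $z=\sqrt n/\Psi_n$ we have $\Gamma/\Lambda=\Psi_n$, so the right side is $K_n^2\Psi_n^2$. For $z=\infty$ there is no high part, and $\Gamma=(1+\sqrt2)^n$. Independence and $\|\varphi\|^2=D$ also give $\E\|\bar\mu-\mu\|^2\le D/N$.

Finally, orthogonality of the Pauli operators gives
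\[
\|u(U)-u(\hat U)\|^2\le\|\Pi_U-\Pi_{\hat U}\|_F^2/D\le2^{1-k}.
\]
By~\eqref{eq:linear} and the choice of $\hat U$, every $U\in\mathcal U$ satisfies
\begin{align*}
L(\hat U)-L(U)&\le\langle u(U)-u(\hat U),\mu-\hat\mu\rangle\\
&\le2^{(1-k)/2}\|\mu-\hat\mu\|,
\end{align*}
plus the optimization error, if any. Take expectations and use the triangle inequality.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:low}}

We first bound what a transcript can reveal.

\begin{lemma}\label{lem:info}
Let each router hold $N/R$ independent records $\omega$ from a common law. Let $(f_\tau)_{\tau\in\mathcal T}$ be finitely many orthonormal, mean-zero functions under that law, and let $W_\tau$ be the sum of $f_\tau$ over all records. If the protocol is $\varepsilon$-private with $\varepsilon\le1$, then
\[
\sum_\tau\E\bigl(\E[W_\tau\mid T]\bigr)^2\le\min\{2\Lambda^2,N|\mathcal T|\}.
\]
The second bound does not require privacy.
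\end{lemma}
\begin{proof}
The second bound is Jensen's inequality. For one record $\omega$, Bessel's inequality and Bayes' rule give
\begin{align*}
\sum_\tau\E\bigl(\E[f_\tau(\omega)\mid T]\bigr)^2&\le\E\chi^2(P_{\omega|T}\|P_\omega)\\
&=\E\chi^2(P_{T|\omega}\|P_T).
\end{align*}
The last two laws are mixtures, with the same weights, of transcript laws on datasets differing in one record. Joint convexity and privacy at order $2$ bound their divergence by $e^{\varepsilon^2}-1\le2\varepsilon^2$. By Cauchy--Schwarz, the part of $W$ held by one router contributes at most $2\varepsilon^2(N/R)^2$.

The likelihood of a transcript is a product of one factor per party. The routers' datasets therefore remain independent given $T$. If $W',W''$ are the parts of $W_\tau$ held by two routers, then
\[
\E\bigl[\E[W'\mid T]\,\E[W''\mid T]\bigr]=\E[W'W'']=0 .
\]
So the $R$ contributions add, giving $2\Lambda^2$.
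\end{proof}

\emph{Step 1: Reduction.} Fix $k-1$ of the angles at zero. The states then lie in a subspace of dimension $2r$. Every rank-$r$ projector in that subspace comes from an encoder. The compression $Q$ of $\Pi_{\hat U}$ to the subspace satisfies $0\preceq Q\preceq I$ and $\Tr Q\le r$. For the rest of the proof, rename $n-k+1\ge2$ as $n$, so that $D=2r$.

For such a $Q$, put $u_p=\Tr(Q\sigma_p)/D$ for non-identity $p$, and let the identity coordinate of $u$ be zero. Then
\begin{equation}\label{eq:u}
\|u\|^2\le\|Q-I/2\|_F^2/D\le1/4 .
\end{equation}
The mean fidelity of $Q$ is $\Tr Q/D+\langle u,\mu\rangle$.

\emph{Step 2: Choosing bases.} Fix an integer $m\ge1$ and $0<y\le1/4$. Put $z=\sqrt{mn}$, $\Gamma=\Gamma_n(z)$ and
\[
w_j=(1+z^2/2^j)^{-1/2},\qquad G=\sum_j\binom njjw_j .
\]
We have $w_j\ge\gamma_j/(\sqrt2z)$. Since $\gamma_j$ is nondecreasing, pairing $j$ with $n-j$ gives
\begin{equation}\label{eq:G}
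G\ge n\Gamma/(3z).
\end{equation}

Take strings $b^1,\dots,b^m\in\{Z,X\}^n$. Consider triples $\tau=(a,q,S)$ with $a\in[m]$ and $q\in S\subseteq[n]$. Let $p(\tau)$ equal $I$ off $S$, agree with $b^a$ on $S\setminus\{q\}$, and carry the letter opposite to $b^a_q$ at $q$. The \emph{load} of $\tau$ is the number of triples with the same string $p(\tau)$.

For independent uniform $b^a$, the expected load is
\[
1+(m-1)|S|2^{-|S|}\le w_{|S|}^{-2}.
\]
Let $\mathcal T$ contain the triples of load at most $2w_{|S|}^{-2}$. By Markov's inequality, each triple is in $\mathcal T$ with probability at least $1/2$. The sum of $w_{|S|}$ over all triples is $mG$. We may therefore fix the strings so that
\begin{equation}\label{eq:mass}
\sum_{\tau\in\mathcal T}w_{|S|}\ge mG/2,\qquad|\mathcal T|\le mnD/2 .
\end{equation}

\emph{Step 3: The hard distributions.} Let $g=(g_\tau)_{\tau\in\mathcal T}$ be independent standard Gaussians, and let $c_\tau=(yw_{|S|}/G)^{1/2}$. For $s\in\{\pm1\}^n$ write $\chi_S(s)=\prod_{q\in S}s_q$, and define
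\[
h_{a,q}(s)=\sum_{S:\,\tau=(a,q,S)\in\mathcal T}c_\tau g_\tau\chi_S(s).
\]
These Gaussian fields are independent for distinct pairs $(a,q)$. The variance $v_{a,q}$ of $h_{a,q}(s)$ does not depend on $s$. It is at most $y/n$, because $\sum_{S\ni q}w_{|S|}=G/n$.

Given $g$, generate a record as follows. Draw $a$ and $s$ uniformly, and draw independent $\zeta_q\sim\mathcal N(0,1/n)$. Start qubit $q$ in the eigenstate of $b^a_q$ with eigenvalue $s_q$, and add $\xi_q=h_{a,q}(s)+\zeta_q$ to its angle. The resulting $x$ is a function of $\omega=(a,s,\xi)$, so the protocol is also private with respect to $\omega$. We bound the excess loss averaged over $g$.

\emph{Step 4: Linearizing the mean.} Fix $(a,q)$ and abbreviate $h=h_{a,q}(s)$ and $v=v_{a,q}$. Let $\mathbf b\in\mathbb R^3$ be the unit vector of the letter $b^a_q$. Let $\mathbf b^\perp$ be its rotation by $\pi/2$ in the $(Z,X)$ plane, which is the vector of the opposite letter up to sign. Averaging over $\zeta_q$, the $q$th factor of $\varphi$ becomes
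\[
\mathbf e_I+e^{-1/(2n)}s_q(\mathbf b\cos h+\mathbf b^\perp\sin h)=A_q(s)+B_q(s).
\]
Here $A_q(s)=\mathbf e_I+\kappa_{a,q}s_q\mathbf b$ is the mean over $g$, with $\kappa_{a,q}=e^{-1/(2n)-v/2}$, and $B_q$ is centered. Split $B_q=B_q'+B_q''$, where $B_q'=\kappa_{a,q}s_qh\,\mathbf b^\perp$. Since $\E[h\sin h]=ve^{-v/2}$, the two parts are orthogonal in $L^2$, and
\begin{align*}
\E\|B_q\|^2&=e^{-1/n}(1-e^{-v})\le v,\\
\E\|B_q''\|^2&=e^{-1/n}(1-e^{-v}-ve^{-v})\le v^2/2 .
\end{align*}

Expand $\mu=\avg_{a,s}\bigotimes_q(A_q+B_q)$. The term with no $B$ averages to $\mathbf e_{I\cdots I}$. By orthogonality of the $\chi_S$, the terms with one $B'$ and otherwise only $A$'s sum to
\[
\lin=\frac1m\sum_{\tau\in\mathcal T}\kappa_\tau c_\tau g_\tau\mathbf e_{p(\tau)},\qquad\kappa_\tau=\pm\prod_{q'\in S}\kappa_{a,q'} .
\]
Note that $1\ge|\kappa_\tau|\ge e^{-(1+y)/2}\ge1/2$.

Call the rest $\rem$. It has one term for each $a$ and each nonempty $V\subseteq[n]$. This term has $A_q$ off $V$. On $V$ it has $B_q''$ if $|V|=1$, and $B_q$ otherwise. Distinct terms are orthogonal in $L^2$, since the fields are independent and these factors are centered. For any vector-valued $\Phi$, Bessel's inequality gives
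\begin{align*}
\Bigl\|\avg_s\Phi(s)\otimes\bigotimes_{q\notin V}A_q(s)\Bigr\|^2
&\le\sum_{S\subseteq[n]\setminus V}\bigl\|\avg_s\chi_S(s)\Phi(s)\bigr\|^2\\
&\le\avg_s\|\Phi(s)\|^2 .
\end{align*}
Apply this with $\Phi$ the tensor product of the factors on $V$, and sum over $a$ and $V$:
\begin{equation}\label{eq:rem}
\E\|\rem\|^2\le\frac1m\Bigl(\frac{y^2}{2n}+e^y-1-y\Bigr)\le\frac{y^2}m .
\end{equation}

\emph{Step 5: What the best encoder gains.} Put $\beta=\sqrt{y/m}$ and $\varsigma^2=\E\|\lin\|^2$. By~\eqref{eq:mass} and $|\kappa_\tau|\ge1/2$, we have $\varsigma^2\ge\beta^2/8$. Let $H=\sum_p\lin_p\sigma_p$, so that $\langle u,\lin\rangle=\Tr(QH)/D$.

The matrix $H$ is a Gaussian combination of Pauli operators. Hence $\E\Tr H^2/D=\varsigma^2$, and Wick's formula gives $\E\Tr H^4/D\le3\varsigma^4$. H\"older's inequality now yields $\E\|H\|_1/D\ge\varsigma/\sqrt3$.

The top $D/2$ eigenvalues of the traceless matrix $H$ sum to at least $\|H\|_1/4$. Indeed, if they are all nonnegative, they carry at least half of the positive mass $\|H\|_1/2$. Otherwise the same argument applies to $-H$, and the top and bottom halves have opposite sums. The projector $Q^*$ onto the top half, with coefficient vector $u^*$, thus satisfies
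\begin{equation}\label{eq:best}
\E\langle u^*,\lin\rangle\ge\frac{\varsigma}{4\sqrt3}\ge\frac\beta{20}.
\end{equation}

\emph{Step 6: What the protocol gains.} For $\tau=(a,q,S)$ and a record with label $a'$, define
\[
f_\tau(\omega)=\sqrt{mn}\;\mathbf 1\{a'=a\}\,\zeta_q\,\chi_S(s).
\]
For each fixed $g$, these functions are orthonormal with mean zero. The derivative in $g_\tau$ of the log-density of $\omega$ is $c_\tau\sqrt{n/m}\,f_\tau(\omega)$.

Let $u$ now belong to the protocol's output. It is a bounded function of $T$, so Gaussian integration by parts gives
\[
\E[g_\tau u_p]=\E\,\partial_{g_\tau}\E[u_p\mid g]=c_\tau\sqrt{n/m}\;\E[u_pW_\tau].
\]
Put $J=\min\{\Lambda,\frac12\sqrt{NmnD}\}$. By~\eqref{eq:mass}, Lemma~\ref{lem:info} holds for each $g$ with right side at most $2J^2$. Cauchy--Schwarz gives
\[
\E\langle u,\lin\rangle\le\frac{\sqrt{2n}\,J}{m^{3/2}}\Bigl(\E\sum_{\tau\in\mathcal T}c_\tau^4u_{p(\tau)}^2\Bigr)^{1/2}.
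\]
At most $2w_{|p|}^{-2}$ triples in $\mathcal T$ share a string $p$. By~\eqref{eq:u}, the last sum is therefore at most $y^2/(2G^2)$. Using~\eqref{eq:G},
\begin{equation}\label{eq:gain}
\E\langle u,\lin\rangle\le\frac{\sqrt n\,Jy}{m^{3/2}G}\le\frac{3\beta^2J}{\Gamma}.
\end{equation}

\emph{Step 7: Choosing the parameters.} Since $\Tr Q\le\Tr Q^*$, the excess loss is at least $\langle u^*-u,\lin+\rem\rangle$. Also $\|u^*-u\|\le1$. By~\eqref{eq:rem}--\eqref{eq:gain}, the expected excess loss is at least
\[
\beta\Bigl(\frac1{20}-\sqrt y-\frac{3\beta J}{\Gamma}\Bigr).
\]
Suppose that $m\alpha^2\le2$ and $\alpha J\le\Gamma$. Take $\beta=\alpha/200$, so that $y=m\beta^2\le1/20000$. The display is then at least $\beta/40=\alpha/8000$. Two choices meet these conditions.
\begin{itemize}
\item Let $\alpha=\min\{1,\Psi_n(\Lambda)\}$ and $m=\lceil\alpha^{-2}\rceil$. Then $\alpha J\le\alpha\Lambda\le\alpha F_n(\alpha)=\Gamma_n(\sqrt n/\alpha)\le\Gamma$.
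\item Let $\alpha=\min\{1,\frac12\sqrt{D/N}\}$ and $m=1$. The levels $j\ge n/2$ give $\Gamma\ge\frac D2\min\{2^{n/4},\sqrt n\}\ge D\sqrt n/4\ge\alpha J$. This choice uses only the second term of $J$, so it needs no privacy.
\end{itemize}
Take the larger $\alpha$, and recall that $D=2r$. The average excess loss is then at least $\min\{1,\sqrt{r/N}+\Psi_n(\Lambda)\}/20000$, and some $g$ attains at least the average.\hfill$\square$

\subsection{Limitations}

The results concern worst-case QAE loss, and we ran no experiments. They do not predict F1 scores. At the sample size of the testbed in~\cite{source}, the bound for ten unrestricted qubits is uninformative.

The lower bound allows all encoders and angles around the full circle, so a fixed ansatz or benign traffic can be easier. It covers concentrated and pure privacy, but not general $(\varepsilon,\delta)$-privacy. The dependence on growing $k$ and the factor $(\log n)^{1/4}$ remain open.

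Each message has $3^n$ entries, far more than a typical parameter vector. For finite $z$, the projection is a convex program with $D^{O(\log\log D)}$ variables. For a restricted ansatz, the coordinator still faces a nonconvex optimization, as in centralized training.

\section{Conclusion}

One private round suffices to train an angle-encoded quantum autoencoder with a provable loss guarantee under arbitrary heterogeneity. For unrestricted encoders with a fixed trash register, further rounds can improve the worst-case loss by at most $O((\log n)^{1/4})$. Private federated training reaches the centralized rate once $N\varepsilon^2/R\ge(3/2+\sqrt2)^n$, and for large $N$ this threshold cannot be lowered by more than a constant factor.

\end{document}
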